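\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Ruzsa's conjecture over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Ruzsa's conjecture for the ring of $S$-integers of any global function field: a congruence preserving map that is bounded by a power less than one of the primorial is a polynomial. When $S$ is a single rational place, we show that the true threshold exceeds the primorial in positive genus, we locate it within a factor $p/(p-1)$, and we compute it for elliptic curves over prime fields. We also find the exact threshold for maps defined on an orbit of a Drinfeld module.
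\end{abstract}

\subjclass[2020]{Primary 11R58; Secondary 11G09, 11T55, 13F20}
\keywords{Ruzsa's conjecture, pseudo-polynomials, global function fields, Moore determinants, Drinfeld modules}

\maketitle
\tableofcontents

\section*{Introduction}

A polynomial $f$ with integer coefficients preserves congruences:
$$f(n+m)\equiv f(n)\pmod m.$$
Uncountably many other maps $f:\mathbb N\to\mathbb Z$ do so too. Hall \cite{HAL} and Ruzsa \cite{RUZ} showed that such a map is a polynomial if $\limsup|f(n)|^{1/n}<e-1$. Ruzsa conjectured that $e-1$ can be replaced by $e$. In other words, the bound
$$\log|f(n)|\le(1-\varepsilon)\sum_{p\le n}\log p\qquad(n\gg0)$$
should be enough. Perelli and Zannier \cite{PZ} proved that $f$ then satisfies a linear recurrence with polynomial coefficients, and Zannier \cite{ZAN} reached the constant $e^{3/4}$.

For the ring $\F_q[\theta]$, Wagner \cite{WAG} described the $\F_q$-linear congruence preserving maps in terms of the polynomials of Carlitz \cite{CAR}. Bell and Nguyen \cite{BN} treated arbitrary maps $f:\F_q[\theta]\to\F_q[\theta]$ which preserve congruences modulo primes. They proved that $f$ is a polynomial if
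$$\deg f(a)<\frac{q^{\deg a}}{27q\deg a}\qquad(\deg a\gg0).$$
They left open whether this bound can be raised to the order $q^{\deg a}$ that Ruzsa's conjecture suggests. In $\mathbb N$ and in $\F_q[\theta]$, the smallest elements form a complete system of residues modulo any given prime. This fails for a general ring of $S$-integers, so that interpolation at the smallest elements creates denominators at large primes.

This paper proves the analogue of Ruzsa's conjecture for every ring of $S$-integers in every global function field. In particular, it answers the question of Bell and Nguyen. The denominators are controlled by one estimate for the minors of a Moore determinant, which holds at all places and can be summed with the product formula.

\bigskip

We now describe the results in detail.

Let $K$ be a global function field of genus $g$ and characteristic $p$, with field of constants $\F_q$. Let $S$ be a non-empty finite set of places of $K$, and let $A$ be the ring of $S$-integers. Put $D=\sum_{v\in S}v$ and $d=\deg D$. For $a\in A\setminus\{0\}$, we define:
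$$\deg a=d\cdot\min\{n\ge0:\ (a)+nD\ge0\},$$
$$N(a)=\#\{b\in A:\ \deg b<\deg a\},$$
with $\deg0=-\infty$. The role of $\sum_{p\le x}\log p$ is played by
$$\vartheta(x)=\sum_{\#(A/P)\le x}\deg P,$$
where $P$ runs through the maximal ideals of $A$. We call $f:A\to A$ \emph{congruence preserving} if $a\equiv b\pmod P$ implies $f(a)\equiv f(b)\pmod P$, for every $P$. Our main result is the literal translation of Ruzsa's conjecture (see Section \ref{SecMain}):

\begin{theoremx}\label{ThmA}
Let $f:A\to A$ be congruence preserving, and let $0<\varepsilon<1$. Assume that, for all but finitely many $a\in A$,
$$\deg f(a)\le(1-\varepsilon)\,\vartheta(N(a)).$$
Then $f$ is given by a polynomial in $K[X]$.
\end{theoremx}

For $A=\F_q[\theta]$ we have $\vartheta(N(a))\sim\frac q{q-1}q^{\deg a}$, and $1-\varepsilon$ cannot be replaced by $1+\varepsilon$. Theorem \ref{ThmA} comes from a criterion for maps defined on an arbitrary infinite $\F_q$-subspace of $A$ (Theorem \ref{Criterion}). We give two further applications of this criterion.

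\medskip

The first concerns the best constant for a given ring. Assume that $S$ consists of one place of degree one. Let $\gamma(A)$ be the supremum of the real numbers $\gamma$ such that every congruence preserving map with $\deg f(a)\le\gamma q^{\deg a}$ for $\deg a\gg0$ is a polynomial. Theorem \ref{ThmA} says that $\gamma(A)\ge\frac q{q-1}q^{-g}$. Let $h$ be the order of $\Pic(A)$. For $c\in\Pic(A)$, let $\mathcal D(c)$ be the set of degrees of the integral ideals in $c$, and put:
$$\sigma=\frac1h\sum_{c\in\Pic(A)}q^{-\min\mathcal D(c)}.$$
By the Riemann--Roch theorem, $\sigma\ge q^{-g}$, with strict inequality if $g>0$. We obtain (see Section \ref{SecConst}):

\begin{theoremx}\label{ThmB}
If $S$ consists of one place of degree one, then:
$$\frac q{q-1}\Big(\frac{p-1}p\,\sigma+\frac{q^{-g}}p\Big)\le\gamma(A)\le\frac1h\sum_{c\in\Pic(A)}\ \sum_{j\in\mathcal D(c)}q^{-j}\le\frac q{q-1}\,\sigma.$$
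In particular, $\gamma(A)=\frac q{q-1}$ if $g=0$. If $g=1$ and $q=p$, then:
$$\gamma(A)=\frac1{p-1}+\frac{p-1}{ph}.$$
\end{theoremx}

Thus, in positive genus, the threshold lies strictly above the primorial. We do not determine $\gamma(A)$ exactly when $g\ge2$, or when $g=1$ and $q\ne p$. In these cases our two bounds differ by a factor less than $p/(p-1)$.

\medskip

The second application replaces $A$ by an orbit of a Drinfeld module, which is the counterpart of a geometric progression. Assume that $S$ consists of one place, of any degree. Let $\phi:\F_q[t]\to A\{\tau\}$ be a Drinfeld module of rank $r\ge1$, and let $x\in A$ be a non-torsion point. The limit $\eta=\lim_kq^{-rk}\deg\phi_{t^k}(x)$ exists and is positive. We set:
$$\gamma(\phi,x)=\frac{q^{r+1}-q}{q^{r+1}-1}\,\eta.$$
Here the threshold is exact in every rank (see Section \ref{SecOrbit}):

\begin{theoremx}\label{ThmC}
Let $f:\F_q[t]\to A$ be such that $\phi_{a-b}(x)$ divides $f(a)-f(b)$ for all $a,b$. Let $0<\varepsilon<1$, and assume that, for all but finitely many $a$,
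$$\deg f(a)\le(1-\varepsilon)\,\gamma(\phi,x)\,q^{(r+1)\deg_ta}.$$
Then there is $F\in K[X]$ such that $f(a)=F(\phi_a(x))$ for all $a$. This becomes false if $1-\varepsilon$ is replaced by $1+\varepsilon$.
\end{theoremx}

As in the work of Hall and Ruzsa, the proofs compare the size of interpolation coefficients with their divisibility. Section \ref{SecAdd} does this for additive maps. In Section \ref{SecCrit} we show that the iterated differences of $f$ vanish from some order on, and we apply the additive case to the minimal coefficients of the last non-zero difference.

\section{Notation}\label{SecNot}

We keep $K,S,A,D,d$ and $\deg$ as in the introduction, and we put $\kappa=\frac q{q-1}$. A place $v$ of $K$ is identified with its normalized valuation. The letter $P$ denotes a maximal ideal of $A$, with valuation $v_P$. The prime number theorem (\cite{ROS}, Theorem 5.12) gives:
\begin{equation}\label{PNT}
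\vartheta(q^k)=\kappa q^k+O(q^{k/2}).
\end{equation}

For $a,b\in A$, we have $\deg(a+b)\le\max(\deg a,\deg b)$ and $\deg ab\le\deg a+\deg b$. If $a\ne0$, then $v(a)\ge-\deg a/d$ for $v\in S$, and $v(a)\deg v\le\deg a$ for every place $v$. When $S$ has one element, we write $S=\{\infty\}$ and we extend $\deg$ to $K^\times$ by:
$$\deg y=-d\,v_\infty(y)=\sum_Pv_P(y)\deg P.$$

\medskip

Let $V$ be an infinite $\F_q$-subspace of $A$. We put $V_0=0$. Inductively, we choose $b_k$ of least degree in $V\setminus V_k$, and we put:
$$V_{k+1}=V_k\oplus\F_qb_k,\qquad n_k=\deg b_k.$$
The sequence $(n_k)$ is non-decreasing and tends to infinity, and $V=\bigcup_kV_k$. All the elements of $V_{k+1}\setminus V_k$ have degree $n_k$.

We fix $m\in\{1,+\infty\}$. A map $f$ from a subspace of $V$ to $A$ is called \emph{$m$-congruence preserving} if, for all $a,b$ and $P$,
$$v_P(f(a)-f(b))\ge\min(m,v_P(a-b)).$$
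Polynomials in $A[X]$ have this property, and it is stable under $A$-linear combinations and translations of the variable. We write:
$$H_k(f)=\max\{\deg f(a):\ a\in V_{k+1}\}.$$

\medskip

For a place $v$, let $\mu_v(k)$ be the largest value of $v$ on $V_{k+1}\setminus\{0\}$. We set:
$$\ell_k=\sum_v\mu_v(k)\deg v,\qquad R_k=\sum_P\min(m,\mu_P(k))\deg P,\qquad\rho_k=R_k-\frac{\ell_k}p,$$
where the first sum is over all the places of $K$. The sequence $(\ell_k)$ is non-decreasing, and $\ell_0=0$ by the product formula. When $S=\{\infty\}$, we also set:
$$\Phi_k=\sum_{i<k}q^i(n_{i+1}-n_i),\qquad\lambda_k=\rho_k+\frac qp\,\Phi_k.$$
In that case:
\begin{equation}\label{Lcm}
\sum_P\mu_P(k)\deg P=\ell_k+n_0.
\end{equation}

\section{Additive maps}\label{SecAdd}

In this section $k\ge1$, and $e$ is an integer with $0\le e<[\F_q:\F_p]$. Thus $p^e\le q/p$. An additive map $\psi$ is called \emph{$p^e$-linear} if $\psi(\zeta y)=\zeta^{p^e}\psi(y)$ for all $\zeta\in\F_q$.

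\subsection{Moore determinants}${}$

\medskip

Moore's formula (\cite{GOS}, Section 1.3) reads:
\begin{equation}\label{Moore}
\det\big(x_i^{q^l}\big)_{0\le i,l\le k}=\prod_{i=0}^k\ \prod_{y\in\F_qx_0+\dots+\F_qx_{i-1}}(x_i+y).
\end{equation}
We put $M_k=\det(b_i^{q^l})_{0\le i,l<k}\ne0$. For a $p^e$-linear map $\psi:V_{k+1}\to K$, we put:
$$\Delta(\psi)=\det\big(b_i^{p^e},\ b_i^{p^eq},\ \dots,\ b_i^{p^eq^{k-1}},\ \psi(b_i)\big)_{0\le i\le k}.$$

Let $v$ be any place of $K$. A basis $x_0,\dots,x_k$ of $V_{k+1}$ is \emph{adapted to $v$} if each $x_i$ has the largest valuation among the elements of $V_{k+1}$ outside the span of $x_0,\dots,x_{i-1}$. This is a linear relative of Bhargava's orderings \cite{BHA}. The integers $w_i=v(x_i)$ satisfy $\mu_v(k)=w_0\ge w_1\ge\dots\ge w_k$. We set:
$$\omega_i(v)=\sum_{l<i}q^l(w_l-w_{l+1}).$$
Note that $\omega_i(v)\ge w_0-w_i\ge0$.

\begin{lemma}\label{Local}
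Let $\psi:V_{k+1}\to K$ be $p^e$-linear, and let $x_0,\dots,x_k$ be adapted to $v$. Then:
$$v(\Delta(\psi))\ge\frac{p^e}q\big(v(M_{k+1})-\mu_v(k)\big)+\min_{0\le i\le k}\big(v(\psi(x_i))+p^e\omega_i(v)\big).$$
\end{lemma}

\begin{proof}
Replacing $(b_i)$ by $(x_i)$ multiplies $\Delta(\psi)$ and $M_{k+1}$ by elements of $\F_q^\times$. Every factor $x_i+y$ in \eqref{Moore} has valuation $w_i$, so that:
$$v(M_{k+1})=\sum_{l=0}^kq^lw_l.$$
We expand $\Delta(\psi)$ along the last column. By the rearrangement inequality, each monomial in the cofactor of $\psi(x_i)$ has valuation at least $p^e$ times
$$\sum_{l<i}q^lw_l+\sum_{l>i}q^{l-1}w_l=\sum_{l=1}^kq^{l-1}w_l+\omega_i(v)=\frac{v(M_{k+1})-w_0}q+\omega_i(v).$$
This gives the inequality.
\end{proof}

\begin{lemma}\label{LcmBound}${}$\par
\noindent 1) If $S=\{\infty\}$, then $\ell_k\ge q\Phi_k$.\par
\noindent 2) If $v(b_k)<v(a)$ for all $a\in V_k$ and all $v\in S$, then $\ell_k\ge\#S\cdot\kappa(q^k-1)$.
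\end{lemma}

\begin{proof}
In both cases, every $v\in S$ has an adapted basis with $x_0,\dots,x_{k-1}\in V_k$. Let $\psi:V_{k+1}\to\F_q$ be the linear form with kernel $V_k$ and $\psi(b_k)=1$. Then $\Delta(\psi)=M_k$. The minimum in Lemma \ref{Local} is non-negative at every place, and it equals $\omega_k(v)$ for $v\in S$. The product formula, applied to $M_k$ and $M_{k+1}$, gives:
\begin{equation}\label{LcmOmega}
\ell_k\ge q\sum_{v\in S}\omega_k(v)\deg v.
\end{equation}

\noindent 1) The basis $b_0,\dots,b_k$ is adapted to $\infty$, so $d\,\omega_k(\infty)=\Phi_k$.

\medskip

\noindent 2) Let $v\in S$. For $j\ge0$, let $U_j=\{a\in V_{k+1}:\ v(a)>w_k+j\}$. There are exactly $w_l-w_{l+1}$ values of $j$ with $\dim U_j=l+1$. Hence:
$$q\,\omega_k(v)=\sum_{j\ge0,\ U_j\ne0}q^{\dim U_j}.$$
We have $U_0=V_k$, and $U_j/U_{j+1}$ embeds into the residue field at $v$. Thus $\dim U_j\ge k-j\deg v$, and:
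$$q\,\omega_k(v)\deg v\ge\frac{\deg v}{1-q^{-\deg v}}\,(q^k-1)\ge\kappa(q^k-1).$$
We conclude by \eqref{LcmOmega}.
\end{proof}

\subsection{Newton coefficients}${}$

\medskip

Following Carlitz \cite{CAR}, we consider for $i\ge0$ the $\F_q$-linear polynomial:
$$E_i(X)=\prod_{a\in V_i}\frac{X-a}{b_i-a}\in K[X].$$
It has degree $q^i$, it vanishes on $V_i$, and $E_i(b_i)=1$.

An \emph{index} is a pair $\nu=(i,e)$ with $i\ge0$ and $0\le e<[\F_q:\F_p]$. We call $i$ its \emph{level}. We write $(i',e')\preceq(i,e)$ if $e'=e$ and $i'\le i$. Additive maps $V\to K$ will be extended by linearity to $K\otimes_{\F_p}V$, and likewise for $V_{k+1}$. We set:
$$E_\nu=E_i^{p^e},\qquad\beta_\nu=-\sum_{\zeta\in\F_q^\times}\zeta^{-p^e}\otimes\zeta b_i\in\F_q\otimes_{\F_p}V_{i+1}.$$
For $\nu'=(i',e')$, orthogonality of characters shows that $E_{\nu'}(\beta_\nu)=E_{i'}(b_i)^{p^e}$ if $\nu'\preceq\nu$, and that $E_{\nu'}(\beta_\nu)=0$ otherwise. This matrix is unitriangular. We define elements $u_\nu$ recursively by:
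\begin{equation}\label{Triang}
\beta_\nu=u_\nu+\sum_{\nu'\prec\nu}E_{\nu'}(\beta_\nu)\,u_{\nu'}.
\end{equation}
Then $E_{\nu'}(u_\nu)$ is $1$ if $\nu'=\nu$, and $0$ otherwise. By counting dimensions, the $u_\nu$ of level at most $k$ form a basis of $K\otimes_{\F_p}V_{k+1}$. Therefore every additive map $\psi$ has the expansion $\psi=\sum_\nu\psi(u_\nu)E_\nu$.

Assume that $S=\{\infty\}$. For $i'\le i$, we have $\deg E_{i'}(b_i)=q^{i'}(n_i-n_{i'})\le\Phi_i-\Phi_{i'}$. If we put $\varphi_{(i,e)}=p^e\Phi_i$, we get:
\begin{equation}\label{Growth}
0\le\deg E_{\nu'}(\beta_\nu)\le\varphi_\nu-\varphi_{\nu'}\qquad(\nu'\preceq\nu).
\end{equation}

The next result takes the place of Wagner's divisibility theorem \cite{WAG} for $\F_q[\theta]$.

\begin{proposition}\label{Additive}
Let $\psi:V_{k+1}\to A$ be additive and $m$-congruence preserving. Let $\nu=(k,e)$, and assume that $\psi(u_\nu)\ne0$.\par
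\noindent 1) We have $H_k(\psi)\ge\rho_k$.\par
\noindent 2) If $S=\{\infty\}$, then $\deg\psi(u_\nu)\ge\lambda_k$.
\end{proposition}

\begin{proof}
Consider the $p^e$-linear map:
$$\psi_e(y)=-\sum_{\zeta\in\F_q^\times}\zeta^{-p^e}\psi(\zeta y)=\sum_{i\le k}\psi(u_{(i,e)})E_i(y)^{p^e}.$$
It satisfies $H_k(\psi_e)\le H_k(\psi)$ and $v_P(\psi_e(y))\ge\min(m,v_P(y))$. The terms with $i<k$ contribute to the last column of $\Delta(\psi_e)$ a combination of the other columns. Thus:
$$\Delta:=\Delta(\psi_e)=\psi(u_\nu)M_k^{p^e}\ne0.$$
For a basis adapted to $P$, we have:
$$v_P(\psi_e(x_i))+p^e\omega_i(P)\ge\min(m,w_i)+w_0-w_i\ge\min(m,w_0).$$
Lemma \ref{Local} therefore gives:
\begin{equation}\label{AtP}
v_P(\Delta)\ge\frac{p^e}q\big(v_P(M_{k+1})-\mu_P(k)\big)+\min(m,\mu_P(k)).
\end{equation}

\noindent 1) For $v\in S$, the minimum in Lemma \ref{Local} is at least $-H_k(\psi)/d$. We sum over all places and use the product formula:
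$$0\ge-\frac{p^e}q\,\ell_k+R_k-H_k(\psi).$$
Since $\ell_k\ge0$ and $p^e/q\le1/p$, we get $H_k(\psi)\ge\rho_k$.

\medskip

\noindent 2) We sum \eqref{AtP} over $P$ and use \eqref{Lcm}:
$$\deg\Delta\ge\frac{p^e}q\big(\deg M_{k+1}-n_0-\ell_k\big)+R_k.$$
By \eqref{Moore}, $\deg M_k=\sum_{i<k}q^in_i$. Hence $\deg M_{k+1}-n_0=q(\deg M_k+\Phi_k)$, and:
$$\deg\psi(u_\nu)=\deg\Delta-p^e\deg M_k\ge R_k-\frac{p^e}q(\ell_k-q\Phi_k).$$
By Lemma \ref{LcmBound}, $\ell_k-q\Phi_k\ge0$. The right-hand side is thus at least $R_k-\frac1p(\ell_k-q\Phi_k)=\lambda_k$.
\end{proof}

\section{A polynomiality criterion}\label{SecCrit}

\subsection{Iterated differences}${}$

\medskip

Let $f:V\to A$ be a map. For $y\in V$, we put $\delta_yf(a)=f(a+y)-f(a)$. These operators commute, and:
$$\delta_{y+z}=\delta_y+\delta_z+\delta_y\delta_z,\qquad\delta_y^p=0.$$
The \emph{order} of $f$ on a subspace $U$ is the least $s\ge0$ such that $\delta_{y_0}\cdots\delta_{y_s}f$ vanishes on $U$ for all $y_0,\dots,y_s\in U$. It is finite when $U$ is finite, because the augmentation ideal of $\F_p[U]$ is nilpotent.

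Assume that $f$ has order at most $s$ on $U$, where $s\ge1$ and $U$ is $V$ or some $V_{k+1}$. Then $\delta_{y_1}\cdots\delta_{y_s}f$ is constant on $U$, and we denote its value by $B(y_1,\dots,y_s)$. The form $B$ is symmetric and multi-additive. It is non-zero exactly when the order is $s$. We extend it to a $K$-multilinear form on $K\otimes_{\F_p}U$.

The form $B$ vanishes on $U^s$ whenever $p$ of its arguments are equal (such forms are called classical in \cite{TZ}). The same is true for its extension. Indeed, by symmetry, the map $w\mapsto B(w,\dots,w,y_{p+1},\dots,y_s)$ is additive and homogeneous of degree $p$.

For a tuple of indices $\bnu=(\nu_1,\dots,\nu_s)$ such that all the $u_{\nu_i}$ lie in $K\otimes_{\F_p}U$, we set:
$$c(\bnu)=B(u_{\nu_1},\dots,u_{\nu_s}).$$
By the above, \emph{if $c(\bnu)\ne0$, then each index occurs at most $p-1$ times in $\bnu$.} The level of $\bnu$ is the largest level of its entries, and tuples are ordered componentwise by $\preceq$. We call $\bnu$ \emph{minimal} if $c(\bnu)\ne0$ and $c(\bnu')=0$ for all $\bnu'\prec\bnu$ of the same level. Every tuple with $c(\bnu)\ne0$ lies above a minimal tuple of the same level. When $S=\{\infty\}$, we put:
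$$\pi(\bnu)=\deg c(\bnu)-\sum_{i=1}^s\varphi_{\nu_i}\in\mathbb Z\cup\{-\infty\}.$$

\begin{lemma}\label{Descent}
Let $k,s\ge1$. Let $f$ be $m$-congruence preserving, of order at most $s$ on $V_{k+1}$. Let $\bnu$ be a tuple of level $k$ with $c(\bnu)\ne0$.\par
\noindent 1) We have $H_k(f)\ge\rho_k$.\par
\noindent 2) If $S=\{\infty\}$ and $\bnu$ is minimal, then $\deg c(\bnu)\ge\lambda_k$.\par
\noindent 3) If $S=\{\infty\}$ and $H_k(f)<\lambda_k$, then there is $\bnu'\prec\bnu$ with $\pi(\bnu')\ge\pi(\bnu)$. In particular, $c(\bnu')\ne0$.
\end{lemma}

\begin{proof}
For 1) and 2), we may assume that $\bnu$ is minimal and that $\nu_1$ has level $k$. Set:
$$\psi(y)=B(y,\beta_{\nu_2},\dots,\beta_{\nu_s})\qquad(y\in V_{k+1}).$$
This additive map is an $\F_q$-linear combination of maps $y\mapsto f(y+a)-f(a)$ with $a\in V_{k+1}$. It is therefore $A$-valued and $m$-congruence preserving, and $H_k(\psi)\le H_k(f)$. We expand $\beta_{\nu_2},\dots,\beta_{\nu_s}$ by \eqref{Triang}. All the tuples that occur in $\psi(u_{\nu_1})$ have level $k$ and are $\preceq\bnu$. By minimality:
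$$\psi(u_{\nu_1})=c(\bnu).$$
Both assertions now follow from Proposition \ref{Additive}.

\medskip

For 3), assume first that $\deg c(\bnu)>H_k(f)$. By \eqref{Triang}:
$$B(\beta_{\nu_1},\dots,\beta_{\nu_s})=c(\bnu)+\sum_{\bnu'\prec\bnu}c(\bnu')\prod_{i=1}^sE_{\nu_i'}(\beta_{\nu_i}).$$
The left-hand side has degree at most $H_k(f)$. So one of the terms of the sum has degree at least $\deg c(\bnu)$, and \eqref{Growth} gives $\pi(\bnu')\ge\pi(\bnu)$.

Assume now that $\deg c(\bnu)\le H_k(f)$. Let $\bnu'\preceq\bnu$ be minimal of level $k$. By 2), $\deg c(\bnu')\ge\lambda_k>\deg c(\bnu)$. Hence $\bnu'\ne\bnu$. Since $\varphi_{\nu'_i}\le\varphi_{\nu_i}$ for all $i$, we again get $\pi(\bnu')\ge\pi(\bnu)$.
\end{proof}

\subsection{The criterion}${}$

\medskip

\begin{theorem}\label{Criterion}
Let $(T_k)$ be a real sequence with $T_k/n_k\to+\infty$, and let $\mathcal K=\{k:\ T_k>\rho_k\}$. Assume that one of the following conditions holds.
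\begin{itemize}
\item[(i)] The set $\mathcal K$ is finite.
\item[(ii)] We have $S=\{\infty\}$, and $T_k\le\lambda_k$ for all large $k\in\mathcal K$. Moreover, for every $s\ge1$,
\begin{equation}\label{Dom}
\lambda_k-(q-1)(\Phi_k+\Phi_{k-1}+\dots+\Phi_{k-s+1})\longrightarrow+\infty\qquad(k\to\infty,\ k\in\mathcal K).
\end{equation}
\end{itemize}
Then every $m$-congruence preserving map $f:V\to A$ with $T_k-H_k(f)\to+\infty$ is given by a polynomial in $K[X]$.
\end{theorem}

\begin{proof}
Choose $k_0\ge1$ such that, for each $k\ge k_0$, either $H_k(f)<\rho_k$, or we are in case (ii) with $k\in\mathcal K$ and $H_k(f)<\lambda_k$.

\medskip

\noindent 1) \emph{The map $f$ has finite order on $V$.} Let $k\ge k_0$, and assume that $f$ has order $s\ge1$ on $V_{k+1}$. Then $c(\bnu)\ne0$ for some $\bnu$ of level at most $k$. If this level is $k$, part 1) of Lemma \ref{Descent} excludes the inequality $H_k(f)<\rho_k$. We can then apply part 3) repeatedly, until we reach a tuple of level less than $k$. In all cases, $B$ does not vanish on $V_k^s$, so $f$ already has order $s$ on $V_k$. By induction on $k$, the order of $f$ on $V$ equals its order on $V_{k_0}$.

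We denote this order by $s$, and we prove the theorem by induction on $s$. If $s=0$, then $f$ is constant. From now on $s\ge1$, and $B$ is defined on $V^s$.

\medskip

\noindent 2) \emph{Only finitely many $c(\bnu)$ are non-zero.} In case (i), this follows from part 1) of Lemma \ref{Descent}. In case (ii), let $C$ be a real upper bound for $\pi$ on the finitely many tuples of level less than $k_0$. Parts 1) and 3) of the lemma show, by induction for $\prec$, that $\pi(\bnu)\le C$ for every $\bnu$.

Suppose that there is a non-zero coefficient of level $k\ge\max(k_0,s)$. Then $k\in\mathcal K$. Let $\bnu$ be a minimal tuple of level $k$. Its entries occupy at most $s$ levels, and those of level $i$ contribute at most $\sum_e(p-1)p^e\Phi_i=(q-1)\Phi_i$ to $\sum_j\varphi_{\nu_j}$. As $(\Phi_i)$ is non-decreasing, part 2) of the lemma gives:
$$\lambda_k\le\deg c(\bnu)\le C+(q-1)(\Phi_k+\dots+\Phi_{k-s+1}).$$
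By \eqref{Dom}, $k$ is bounded.

\medskip

\noindent 3) \emph{Lowering the order.} We now have a finite expansion:
$$B(y_1,\dots,y_s)=\sum_{\bnu}c(\bnu)E_{\nu_1}(y_1)\cdots E_{\nu_s}(y_s).$$
The coefficient $c(\bnu)$ depends only on the family $j=(j_\nu)$ of multiplicities of the indices in $\bnu$. We denote it by $c(j)$. It vanishes unless $j_\nu<p$ for all $\nu$, so we can define:
$$F=\sum_{j:\ c(j)\ne0}c(j)\prod_\nu\frac{E_\nu^{j_\nu}}{j_\nu!}\in K[X].$$
For additive maps $\psi_1,\dots,\psi_s$, we have:
$$\delta_{y_1}\cdots\delta_{y_s}(\psi_1\cdots\psi_s)=\sum_{w\in\mathfrak S_s}\prod_{i=1}^s\psi_{w(i)}(y_i).$$
Hence $\delta_{y_1}\cdots\delta_{y_s}F=B(y_1,\dots,y_s)$.

Take $a_0\in A\setminus\{0\}$ with $a_0F\in A[X]$, and put $f_1=a_0(f-F)$. This map is $m$-congruence preserving and has order less than $s$. Furthermore:
$$H_k(f_1)\le\max\big(H_k(f)+\deg a_0,\ O(n_k)\big).$$
Thus $T_k-H_k(f_1)\to+\infty$. By induction $f_1$ is a polynomial, and so is $f$.
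\end{proof}

\subsection{Non-polynomial maps}${}$

\medskip

Our upper bounds come from the usual construction by the Chinese remainder theorem (compare \cite{HAL}, \cite{BN}). Let $J_k$ be the intersection of the ideals $aA$ for $a\in b_k+V_k$.

\begin{proposition}\label{Greedy}
Assume that $S=\{\infty\}$. There is an $\F_q$-linear map $f:V\to A$, not given by a polynomial, such that $a$ divides $f(a)$ for all $a\in V$, and:
$$\forall k\ge0,\quad\deg f(b_k)\le\deg J_k+2g+d.$$
\end{proposition}

\begin{proof}
Suppose that $f$ has been constructed on $V_k$. For each $P$ dividing $J_k$, choose $a_P\in V_k$ with $v_P(b_k+a_P)=v_P(J_k)$. We impose:
$$f(b_k)\equiv-f(a_P)\pmod{P^{v_P(J_k)}}.$$
If $a\in V_k$ and $j=v_P(b_k+a)>0$, then $j\le v_P(J_k)$ and $a-a_P\in P^j$. Therefore:
$$f(b_k+a)=f(b_k+a_P)+f(a-a_P)\in P^j.$$
So the divisibility property holds on $V_{k+1}$.

The conditions on $f(b_k)$ define one class modulo $J_k$. Let $n$ be the least multiple of $d$ with $n\ge\deg J_k+2g$. By the Riemann--Roch theorem, the map from $\{a\in A:\deg a\le n\}$ to $A/J_k$ is surjective and has a non-zero kernel. We thus have at least two choices at each step. This produces uncountably many maps, while $K[X]$ is countable.
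\end{proof}

\section{Ruzsa's conjecture}

\subsection{Rings of $S$-integers}\label{SecMain}${}$

\medskip

We take $V=A$ and $m=1$. By the Riemann--Roch theorem, the large integers $k$ are grouped into blocks of $d$ consecutive integers, such that $n_k$ is constant on each block and increases by $d$ from one block to the next. In particular $n_k=k+O(1)$. Let $k^*$ be the first element of the block of $k$. Then $N(a)=q^{k^*}$ for $a\in V_{k+1}\setminus V_k$.

We have $\mu_v(k)\deg v\le n_k$ at every place. Hence $\mu_P(k)\ge2$ forces $2\deg P\le n_k$, and:
\begin{equation}\label{Radical}
\ell_k-R_k\le n_k\big(\#S+\#\{P:\ 2\deg P\le n_k\}\big)=o(q^k).
\end{equation}
If $\deg P\le k$, the map $V_{k+1}\to A/P$ is not injective. Thus $R_k\ge\vartheta(q^k)$. With \eqref{PNT} and \eqref{Radical}, we obtain:
\begin{equation}\label{Rho}
\rho_k\ge\frac{p-1}p\max(\ell_k,\kappa q^k)-o(q^k).
\end{equation}

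\begin{lemma}\label{Block}
Assume that $S=\{\infty\}$. As $k\to\infty$ with $k=k^*$, we have $\lambda_k\ge\kappa q^k-o(q^k)$, and the expression in \eqref{Dom} tends to $+\infty$ for every $s$.
\end{lemma}

\begin{proof}
For large $i$, the definition of $\Phi_i$ gives:
$$\Phi_i=\alpha q^{i^*}+O(1),\qquad\alpha=\frac d{q(1-q^{-d})}.$$
Let $k=k^*$. By \eqref{Radical} and Lemma \ref{LcmBound}:
$$\lambda_k\ge\frac{p-1}p\,\ell_k+\frac qp\,\Phi_k-o(q^k)\ge q\Phi_k-o(q^k)=\alpha q^{k+1}-o(q^k).$$
Since $q\alpha\ge\kappa$, the first assertion follows. Next, $d(q-1)\le q^d-1$, so that:
$$(q-1)\sum_{i\le k}\Phi_i=(q-1)\alpha q^k\Big(1+\frac d{q^d-1}\Big)+O(k)\le\alpha q^{k+1}+O(k).$$
The expression in \eqref{Dom} is therefore at least $(q-1)\Phi_{k-s}-o(q^k)$. It tends to $+\infty$ because $\Phi_{k-s}\ge\alpha q^{k-s-d}-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
For large $k$, put $T_k=(1-\frac\varepsilon2)\kappa q^{k^*}$. Then $T_k/n_k\to+\infty$, and $T_k-H_k(f)\to+\infty$ by \eqref{PNT}. We check the remaining hypothesis of Theorem \ref{Criterion}.

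\medskip

\noindent 1) Assume that $\#S\ge2$. For large $n$, the Riemann--Roch theorem provides an element of $A$ with a pole of order exactly $n$ at each $v\in S$. We choose such an element as $b_{k^*}$ at the beginning of each block. By part 2) of Lemma \ref{LcmBound}:
$$\ell_k\ge\ell_{k^*}\ge2\kappa(q^{k^*}-1).$$
Then \eqref{Rho} gives $\rho_k\ge\kappa q^{k^*}-o(q^k)$. Thus $\mathcal K$ is finite, and (i) holds.

\medskip

\noindent 2) Assume that $S=\{\infty\}$. If $k>k^*$, then $\frac{p-1}pq^k\ge q^{k^*}$, and \eqref{Rho} again gives $\rho_k\ge\kappa q^{k^*}-o(q^k)$. So every large $k\in\mathcal K$ satisfies $k=k^*$, and (ii) holds by Lemma \ref{Block}.
\end{proof}

\subsection{The threshold in positive genus}\label{SecConst}${}$

\medskip

We keep $V=A$ and $m=1$, and we assume that $S=\{\infty\}$ and $d=1$. Then, for large $k$:
$$k=k^*,\qquad n_k=k+g,\qquad q\Phi_k=\kappa q^k+O(1).$$
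The Hilbert class field of $A$ is a geometric extension of $K$ with group $\Pic(A)$. By Chebotarev's theorem (\cite{ROS}, Theorem 9.13B), we have for each $c\in\Pic(A)$:
\begin{equation}\label{Cheb}
\sum_{P\in c,\ \deg P=n}\deg P=\frac{q^n}h+O(q^{n/2}).
\end{equation}
A prime $P\in c^{-1}$ contains an element of degree $n$ if and only if $n-\deg P\in\mathcal D(c)$.

\begin{proof}[Proof of Theorem \ref{ThmB}]${}$\par
\noindent 1) A prime $P\in c^{-1}$ contributes to $R_k$ exactly when $\deg P\le n_k-\min\mathcal D(c)$. By \eqref{Cheb}:
$$R_k=\kappa\sigma q^{n_k}+o(q^k).$$
Let $\gamma_0=\kappa(\frac{p-1}p\sigma+\frac{q^{-g}}p)$. Using \eqref{Radical}, we get:
$$\lambda_k\ge\frac{p-1}p\,R_k+\frac qp\,\Phi_k-o(q^k)=\gamma_0q^{n_k}-o(q^k).$$
By Lemma \ref{Block}, condition (ii) of Theorem \ref{Criterion} holds with $T_k=\gamma q^{n_k}$ for any $0<\gamma<\gamma_0$. Hence $\gamma(A)\ge\gamma_0$.

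\medskip

\noindent 2) A prime $P\in c^{-1}$ divides $J_k$ exactly when $n_k-\deg P\in\mathcal D(c)$. As in \eqref{Radical}, repeated prime factors contribute $o(q^k)$ to $\deg J_k$. By \eqref{Cheb}:
$$\deg J_k=\gamma_1q^{n_k}+o(q^k),\qquad\gamma_1=\frac1h\sum_c\sum_{j\in\mathcal D(c)}q^{-j}.$$
Proposition \ref{Greedy} now gives $\gamma(A)\le\gamma_1$. Clearly $\gamma_1\le\kappa\sigma$.

\medskip

\noindent 3) If $g=0$, then $\sigma=1$ and $\gamma_0=\gamma_1=\kappa$. If $g=1$, then $\mathcal D(c)=\{0,2,3,\dots\}$ for the trivial class, and $\mathcal D(c)=\{1,2,3,\dots\}$ for the other classes. Thus $\sigma=\frac1q+\frac{q-1}{qh}$, and:
$$\gamma_0=\frac1{q-1}+\frac{p-1}{ph},\qquad\gamma_1=\frac1{q-1}+\frac{q-1}{qh}.$$
These two numbers agree when $q=p$.
\end{proof}

\subsection{Orbits of Drinfeld modules}\label{SecOrbit}${}$

\medskip

Let $S=\{\infty\}$, and let $\phi$ and $x$ be as in the introduction. We take $m=+\infty$ and:
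$$V=\{\phi_a(x):\ a\in\F_q[t]\}.$$
The map $a\mapsto\phi_a(x)$ is injective. It identifies the maps in Theorem \ref{ThmC} with the $m$-congruence preserving maps $V\to A$.

The elements $x_k=\phi_{t^k}(x)$ are distinct, so $\deg x_k\to+\infty$. Let $\delta\ge0$ be the degree of the leading coefficient of $\phi_t$. For large $k$, we have $\deg x_{k+1}=q^r\deg x_k+\delta$, and therefore:
$$\deg x_k=\eta q^{rk}-\frac\delta{q^r-1},\qquad\eta>0.$$
For large $k$, it follows that $V_k$ is spanned by $x_0,\dots,x_{k-1}$ and that $n_k=\deg x_k$. Hence:
\begin{equation}\label{PhiOrbit}
q\Phi_k=\gamma(\phi,x)\,q^{(r+1)k}+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmC}]${}$\par
\noindent 1) By \eqref{Lcm} and Lemma \ref{LcmBound}, we have $R_k\ge\ell_k\ge q\Phi_k$. Thus $\lambda_k\ge q\Phi_k$. On the other hand, \eqref{PhiOrbit} gives:
$$(q-1)\sum_{i\le k}\Phi_i=\frac{1-q^{-1}}{1-q^{-r-1}}\,q\Phi_k+O(k).$$
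The fraction is less than $1$, so \eqref{Dom} holds. The first assertion follows from Theorem \ref{Criterion}, with $T_k=(1-\frac\varepsilon2)\gamma(\phi,x)q^{(r+1)k}$.

\medskip

\noindent 2) Let $G_k$ be the product of the $\phi_a(x)$ over the monic $a\in\F_q[t]$ of degree $k$. For large $k$, we have $\deg G_k=q^kn_k$. Fix $P$. For $j\ge1$, the set $\{a:\phi_a(x)\in P^j\}$ is a non-zero ideal of $\F_q[t]$. Let $m_j$ be the degree of its generator. Then, for large $k$:
$$v_P(G_k)=\sum_{j:\ m_j\le k}q^{k-m_j},\qquad\mu_P(k)=\#\{j:\ m_j\le k\}.$$
Hence $\mu_P(k)-\mu_P(k-1)=v_P(G_k)-q\,v_P(G_{k-1})$. We sum over $P$:
$$R_k-R_{k-1}=q^k(n_k-n_{k-1})=q(\Phi_k-\Phi_{k-1}).$$
It follows that $\deg J_k\le R_k=q\Phi_k+O(1)$. By \eqref{PhiOrbit}, Proposition \ref{Greedy} provides a non-polynomial $m$-congruence preserving map with:
$$H_k(f)\le\gamma(\phi,x)\,q^{(r+1)k}+O(1).$$
This proves the second assertion.
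\end{proof}

\end{document}
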